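# A short proof of adequacy for linear groups of low degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Herzig and Tiep proved that a finite absolutely irreducible linear group $G$ in characteristic $p$ is adequate, with explicit exceptions, if the simple constituents for the subgroup generated by its $p$-elements have dimension less than $p$. We give a short proof of both parts of their result, the spanning theorem and the theorem on self-extensions. It starts from the same classification of Blau and Zhang and needs no machine computation.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$ and let $G\le \mathrm{GL}(V)$ be finite and absolutely irreducible. Following Thorne [T], $G$ is *adequate* if $p\nmid\dim V$, $\operatorname{Ext}^1_G(V,V)=0$, and the semisimple elements (the $p'$-elements) of $G$ span $\operatorname{End}V$.

Let $G^+$ be the subgroup generated by the $p$-elements of $G$. Let $W$ be a simple $G^+$-submodule of $V$, let $d=\dim W$, and let $H$ be the image of $G^+$ in $\mathrm{GL}(W)$. We prove Theorems 1.2 and 1.3 of [GHT].

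**Theorem A.** *If $d<p$, the $p'$-elements of $G$ span $\operatorname{End}V$.*

**Theorem B.** *Let $k$ be algebraically closed and $d<p$. Then one of the following holds.*

(a) *$p$ is a Fermat prime, $d=p-1$, $G^+$ is solvable, and $H/O_{p'}(H)\cong C_p$.*

(b) *$H^1(G,k)=0$, and either $\operatorname{Ext}^1_G(V,V)=0$ or one of the following holds:*

- (i) *$H=\mathrm{SL}_2(p)$ or $\mathrm{PSL}_2(p)$, and $d=(p\pm1)/2$;*
- (ii) *$H$ is a central quotient of $\mathrm{SL}_2(p)\times\mathrm{SL}_2(p^a)$, and $W$ is the tensor product of modules of dimensions $(p-1)/2$ and $2$ for the two factors;*
- (iii) *$p=(q+1)/2$, $d=p-1$ and $H=\mathrm{SL}_2(q)$;*
- (iv) *$p=2^f+1$, $d=p-2$ and $H=\mathrm{SL}_2(2^f)$;*
- (v) *$(H,p,d)=(3A_6,5,3)$ or $(2A_7,7,4)$;*
- (vi) *$(H,p,d)=(\mathrm{SL}_2(3^a),3,2)$ with $a\ge2$.*

Over $\bar k$, the integer $\dim V/d$ divides $|G:G^+|$ [N, Theorem 8.30]. So $G$ is adequate outside the listed exceptions.

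### Previous work

Guralnick, Herzig, Taylor and Thorne [GHTT] proved adequacy for $d\le(p-3)/2$. Guralnick [Gu] proved the spanning property for $p$-solvable groups with $p\nmid\dim V$.

The only proof of Theorems A and B that I know is the seventy-page proof in [GHT]; the sequel [GHT2] quotes it. That proof uses tilting modules, decompositions of tensor products, and separate Clifford-theoretic arguments for several families. It also uses machine computations for $3J_3$, $2M_{12}$, $2S_7$, $\mathrm{SL}_3(3)$ and $\mathrm{Sp}_4(5)$.

### What is new

The theorems are not new, but the proof is. Its main points are these.

1. One lemma reduces Theorem A to a single component of $G^+$ (Lemma 2).
2. It suffices to find a $p'$-subgroup with a simple constituent of *more than half* the dimension (Lemma 3). This replaces the special arguments in [GHT, §§5–6].
3. In defining characteristic we use only the projector onto the highest weight line. For $\mathrm{SL}_2(p)$ we use one linear relation instead (§5).
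4. Theorem B follows from short calculations in a Sylow normalizer (Lemmas 4 and 9).

Some ideas are borrowed. The use of invariant classes of $p'$-subgroups, including several of those in Table 1, comes from [GHT]. The separation of weights on a finite torus and the subdirect product argument come from [GHTT]. The treatment of an irreducible normal $p'$-subgroup follows [Gu, Lemma 2.1] and [GHT]. Lemma 3 is the "canonical shrunk subspace" argument from the theory of matrix spaces; see [IMQ, §2].

Like the original, this proof depends on the classification of finite simple groups, through Theorem 1. We also use textbook representation theory, standard data on simple groups [At], three entries of modular character tables, and two results quoted in §6.

## 2. Reduction to one component

Extending scalars, we assume that $k$ is algebraically closed. By Clifford's theorem $V|_{G^+}$ is semisimple, and its distinct simple constituents $W_1,\dots,W_t$ are $G$-conjugate. Let $H_i\cong H$ be the image of $G^+$ on $W_i$, so that $G^+$ embeds in $\prod H_i$. If $d=1$, then $G$ is a $p'$-group and both theorems are clear. So assume $1<d<p$.

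**Theorem 1** (Blau and Zhang [BZ, Theorem A]). *Let $H\le\mathrm{GL}_d(k)$ be a finite irreducible group generated by $p$-elements, with $1<d<p$. Then one of the following holds.*

- (N) *$p$ is a Fermat prime, $d=p-1$, and $O_{p'}(H)$ is irreducible. Either $H$ is solvable and $H/O_{p'}(H)\cong C_p$, or $H/O_{p'}(H)$ is nonabelian simple.*
- (L) *$H/Z(H)$ is a direct product of simple groups of Lie type in characteristic $p$.*
- (Q) *$H$ is quasisimple, and $(S,p,d)$ appears in Table 1, where $S=H/Z(H)$.*

I quote the irreducible case of their list as it is recorded in [GHT, Theorem 2.1], keeping only the simple quotients.

**Table 1.** We use Atlas notation, and $P_1$ denotes the stabilizer of an (isotropic) point. The last three columns are explained in §4.

| $S$ | $p$ | $d$ | $e$ | $\bar Q$ | $b$ |
|---|---|---|---|---|---|
| $L_n(q)$ | $(q^n-1)/(q-1)$ | $p-2$ | $n$ | $P_1$ | $q^{n-1}-1$ |
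| $U_n(q)$ | $(q^n+1)/(q+1)$ | $p-1$ | $n$ | $P_1$ | $q^{n-2}(q-1)$ |
| $\mathrm{PSp}_{2n}(q)$, $n\ge1$ | $(q^n+1)/2$ | $p-1$ | $2n$ | $P_1$ | $q^{n-1}(q-1)/2$ |
| $A_p$ | $p$ | $p-2$ | $(p-1)/2$ | $A_{p-1}$ | $p-2$ |
| $A_6$ | 5 | 3 | 2 | $D_8$ | 2 |
| $A_7$ | 5 | 3, 4 | 4 | $7{:}3$ | 3 |
| $A_7$ | 7 | 4, 6 | 3 | $S_5$ | 4 |
| $L_3(4)$ | 7 | 6 | 3 | $2^4{:}A_5$ | 4 |
| $U_4(3)$ | 7 | 6 | 3 | $3^4{:}A_6$ | 6 |
| $J_2$ | 7 | 6 | 6 | $5^2{:}D_{12}$ | 6 |
| $M_{11}$ | 11 | 9, 10 | 5 | $3^2{:}Q_8$ | 8 |
| $M_{12}$, $M_{22}$ | 11 | 10 | 5 | $3^2{:}Q_8$ | 8 |
| $J_1$ | 11 | 7 | 10 | $7{:}6$ | 6 |
| $G_2(4)$ | 13 | 12 | 6 | $\mathrm{SL}_3(4){:}2$ | 12 |
| $Suz$ | 13 | 12 | 6 | $U_5(2)$ | 10 |
| $J_3$ | 19 | 18 | 9 | $L_2(16){:}2$ | 15 |
| $M_{23}$ | 23 | 21 | 11 | $M_{22}$ | 21 |
| $Ru$ | 29 | 28 | 14 | ${}^2F_4(2)$ | 26 |

### Both theorems in case (N)

Let $R=O_{p'}(G^+)$. Then $G^+/R$ is a subdirect product of the simple groups $H_i/O_{p'}(H_i)$, so all its composition factors have order divisible by $p$. Hence $R$ maps onto each $O_{p'}(H_i)$ and is irreducible on each $W_i$.

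The space $\operatorname{Hom}_R(W_i,W_j)$ has dimension at most one, so $G^+$ acts trivially on it. Thus the $W_i$ are pairwise non-isomorphic $R$-modules, and $R$ and $G^+$ have the same span in $\operatorname{End}V$. Every coset of $G^+$ contains a $p'$-element $g$, and $Rg$ consists of $p'$-elements. Since $G$ spans $\operatorname{End}V$, Theorem A follows.

If $H$ is solvable, Theorem B(a) holds. Otherwise $G^+/R$ is perfect. Then $H^1(G^+,k)=0$ and
$$\operatorname{Ext}^1_{G^+}(W_i,W_j)=H^1\bigl(G^+/R,\operatorname{Hom}_R(W_i,W_j)\bigr)=0 .$$
Restriction from $G$ to $G^+$ is injective on cohomology, so Theorem B(b) holds.

### Cases (L) and (Q)

The centre $Z(G^+)$ consists of the elements that are scalar on every $W_i$, so it is a $p'$-group. The quotient $G^+/Z(G^+)$ is a subdirect product of nonabelian simple groups, hence a direct product of some of them. As $G^+$ has no nontrivial $p'$-quotient, it is a central product of quasisimple groups, its *components*.

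Each $W_i$ is a tensor product of simple modules for the components. If $H$ is quasisimple, exactly one factor is nontrivial. In that case, for each component $K$, the nontrivial simple constituents of $V|_K$ have dimension $d$ and are conjugate under $\operatorname{Aut}K$.

Fix a component $K$. Its span in $\operatorname{End}V$ is the algebra
$$\mathcal A=\prod_X\operatorname{End}X,$$
where $X$ runs over the distinct simple constituents of $V|_K$. For $x\in K$ and $\sigma\in\operatorname{Aut}K$, write $x\sigma$ for the automorphism $y\mapsto x\sigma(y)x^{-1}$. Put
$$K_\sigma=\{x\in K: x\sigma\text{ has order prime to }p\},$$
and let $\mathcal N_\sigma\subseteq\mathcal A$ be the span of $K_\sigma$. We shall prove:
$$\mathcal N_\sigma=\mathcal A\quad\text{for every $p'$-automorphism $\sigma$ of $K$.}\tag{$*$}$$

**Lemma 2.** *If $(*)$ holds for every component, then Theorem A holds.*

*Proof.* Let $\mathcal M$ be the span of the $p'$-elements of $G$. Let $g$ be such an element and $K$ a component. The orbit of $K$ under $g$ has length $n$ prime to $p$. Let $\sigma$ be the automorphism of $K$ induced by $g^n$.

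We claim that $xg$ is a $p'$-element for every $x\in K_\sigma$. Its $p$-part $u$ lies in the product of the $n$ conjugates of $K$, and is a power of
$$(xg)^n=x\cdot gxg^{-1}\cdots g^{n-1}xg^{1-n}\cdot g^n .$$
This element acts on $K$ as the $p'$-automorphism $x\sigma$, so $u$ centralizes $K$. Since $u$ commutes with $xg$, it centralizes all $n$ conjugates of $K$. Hence $u\in Z(G^+)$, and $u=1$.

By $(*)$ we get $Kg\subseteq\mathcal M$. This holds for all $K$ and $g$, so $G^+\mathcal M\subseteq\mathcal M$. Every element of $G$ is a $p$-element times a $p'$-element, so $G\subseteq\mathcal M$. ∎

Two remarks will be used in proving $(*)$.

**(R1)** The set $K_\sigma$ is stable under $x\mapsto yx\sigma(y)^{-1}$ for $y\in K$. So $\mathcal N_\sigma$ is a submodule of $\mathcal A$ for this *twisted action*. Each factor $\operatorname{End}X=X\otimes X^*$ is also a submodule, with action $v\otimes\xi\mapsto yv\otimes\sigma(y)\xi$. It is a tensor product of two simple modules.

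**(R2)** Since $K_{z\sigma}=K_\sigma z^{-1}$, we may replace $\sigma$ by any $p'$-element of the coset $\operatorname{Inn}(K)\sigma$. Suppose $\sigma$ preserves the conjugacy class of a subgroup, or of a pair of subgroups. Then some $z\sigma$ normalizes it. So does the $p'$-part of $z\sigma$, which lies in the same coset. We may therefore assume that $\sigma$ normalizes it. If $\sigma$ normalizes a $p'$-subgroup $Q$, then $Q\subseteq K_\sigma$.

## 3. Two general lemmas

**Lemma 3.** *Let $X$ and $Y$ be simple modules of dimension $d$ for a group $K$. Let $A\subseteq X$ and $B\subseteq Y$ be subspaces with $\dim A+\dim B>d$. Then $A\otimes B$ generates $X\otimes Y$ as a $K$-module.*

*Proof.* Let $L\subseteq\operatorname{Hom}(X,Y^*)$ be the annihilator of the submodule generated by $A\otimes B$, and suppose $L\ne0$. For a subspace $D\subseteq X$, put
$$LD=\sum_{\phi\in L}\phi(D),\qquad \delta(D)=\dim D-\dim LD .$$
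We have $L(D+D')=LD+LD'$ and $L(D\cap D')\subseteq LD\cap LD'$. Hence
$$\delta(D+D')+\delta(D\cap D')\ge\delta(D)+\delta(D').$$
So the subspaces maximizing $\delta$ are closed under sums. The largest of them is $K$-stable, hence equals $0$ or $X$. Now $\delta(0)=0$, and $\delta(X)=0$ because $LX=Y^*$. Thus $\delta\le0$ everywhere. But $LA\subseteq B^\perp$ gives $\delta(A)>0$, a contradiction. ∎

For the second lemma, let $H$ be any finite group with a Sylow $p$-subgroup $P$ of order $p$ such that $C_H(P)=P\times Z$, where $Z=Z(H)$. Write $N=N_H(P)=P\rtimes T$. The action of $T$ on $P$ is given by a character $\varepsilon:T\to\mathbb F_p^\times$ with kernel $Z$. Let $e$ be its order. The group $T$ is abelian, since $T/Z$ is cyclic.

We recall some standard facts [Al, §§5, 6, 10]. The indecomposable projective $kN$-modules are the modules $\operatorname{Ind}_T^N\chi$, for characters $\chi$ of $T$. They are uniserial, with factors $\chi,\chi\varepsilon,\dots,\chi\varepsilon^{p-1}$ from the top. Every indecomposable $kN$-module is a quotient of one of them.

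By the Green correspondence, a simple $kH$-module $X$ of dimension less than $p$ stays indecomposable on $N$ and is determined by $X|_N$. So $X$ is determined by its dimension and the top factor $\chi_X$ of $X|_N$.

**Lemma 4.** *Let $X,Y$ be simple $kH$-modules of dimension $d<p$ with $\operatorname{Ext}^1_H(X,Y)\ne0$. Then $\chi_Y=\chi_X\varepsilon^j$ for some $j$ with $1\le j\le\min(d,p-d)$.*

*Proof.* We have $\operatorname{Ext}_N^1(X,Y)\neq0$, so the kernel of $\operatorname{Ind}_T^N\chi_X\to X$ has a nonzero map to $Y$. This kernel has length $p-d$ and top $\chi_X\varepsilon^d$. If the image has length $j$, its top is $\chi_Y\varepsilon^{d-j}$. Compare the two. ∎

## 4. Case (Q)

Let $H\le \mathrm{GL}(W)$ be as in case (Q), and put $Z=Z(H)$. The order of $Z$ divides that of the Schur multiplier of $S$. It also divides $d$, as one sees by taking determinants. In particular $Z=1$ for $A_p$, for $M_{23}$ and for the unitary family, and $|Z|\le2$ for the symplectic family.

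In every row of Table 1, a Sylow $p$-subgroup of $S$ has order $p$, is self-centralizing, and has index $e$ in its normalizer. (It is a maximal torus in the three classical families and is generated by a $p$-cycle in $A_p$. For the other groups see [At].) So the setting of Lemma 4 applies.

In every row, $\bar Q$ is a $p'$-subgroup of $S$, and $b>d/2$. Let $Q$ be the preimage of $\bar Q$ in $H$.

Call an $\operatorname{Aut}(H)$-conjugate of $W$ a *twin* of $W$ if it has the same central character. Let $c$ be the number of twins up to isomorphism, counting $W$ itself.

**Lemma 5.**

(a) *$W|_Q$ has a simple summand $A_W$ of dimension at least $b$. It is unique, since $b>d/2$.*

(b) *An automorphism of $S$ that centralizes a Sylow $p$-subgroup preserves the conjugacy class of $\bar Q$.*

(c) *We have $c\le2$, and $c=1$ if $d<p-1$. If $W'\not\cong W$ is a twin, then $A_{W'}\not\cong A_W$.*

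*Proof.* (a) As $Q$ is a $p'$-group, this is a statement about ordinary characters. There are four kinds of rows.

*The three classical families, and $\bar Q=7{:}3$, $5^2{:}D_{12}$, $3^2{:}Q_8$, $7{:}6$.* The unipotent radical, or the displayed normal Sylow subgroup, has order prime to $|Z|$. So it lifts to a normal subgroup of $Q$. Let $M$ be the centre of this lift, and take a simple summand of $W|_Q$ on which $M$ acts nontrivially.

The $Q$-orbits on the nontrivial characters of $M$ have respective lengths
$$q^{n-1}-1,\quad q-1,\quad (q-1)/2,\quad 3,\quad 6,\quad 8,\quad 6 .$$
In the unitary and symplectic families, the irreducible representations of the radical that are nontrivial on $M$ have dimension $q^{n-2}$ and $q^{n-1}$ respectively. Clifford's theorem now gives the bound $b$.

*$\bar Q=2^4{:}A_5$ or $3^4{:}A_6$.* The subgroup $2^4$ or $3^4$ is minimal normal, so its preimage in $Q$ either has centre $Z$ or is abelian. In the first case its constituents on $W$ have dimension $4$ or $9$. In the second case, since it is not central in $Q$, one of its characters on $W$ has a nontrivial orbit under $A_5$ or $A_6$. That orbit has length at least $5$ or $6$.

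*$\bar Q=\mathrm{SL}_3(4){:}2$.* Here $|Z|\le2$. The centre of $\mathrm{SL}_3(4)$ lifts to a normal subgroup of order $3$. It is inverted in $Q$ and lies in the derived group of its centralizer. A simple summand nontrivial on it therefore has two eigenspaces, each a nontrivial projective representation of $L_3(4)$. Each has dimension at least $6$.

*All other rows.* As $Q$ is nonabelian, $W|_Q$ has a nonlinear simple summand. Every nonlinear irreducible character of $Q$ has degree at least $b$. This is the usual minimal degree bound for the projective representations of $D_8$, $S_5$, $U_5(2)$, $L_2(16)$ and ${}^2F_4(2)'$, and for the linear representations of $A_{p-1}$ and $M_{22}$.

(b) The group $M_{11}$ has no outer automorphism. The outer automorphisms of $M_{12}$ and $M_{22}$ interchange the two classes of elements of order $11$.

Next let $S$ be a linear group of dimension $n\ge3$ in characteristic $r$, including $L_3(4)$. An automorphism moving the class of $\bar Q$ is, modulo $\mathrm{PGL}_n(q)$, the inverse transpose composed with a field automorphism. An element of order $p$ has eigenvalues $\zeta^{q^i}$, with $\zeta$ of order $p$. If the automorphism fixes this element, then $-1$ is a power of $r$ modulo $p$.

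But $r$ has odd order modulo $p$. This is clear for $L_3(4)$. In the family, $n$ is an odd prime, and $q$ is an odd power of $r$, because $q=s^2$ would give the factorization $p=\frac{s^n-1}{s-1}\cdot\frac{s^n+1}{s+1}$.

In all remaining cases the class of $\bar Q$ is invariant under $\operatorname{Aut}S$. Indeed $\bar Q$ is a Sylow subgroup, the normalizer of a long root subgroup, or a maximal subgroup whose isomorphism type forms a single class of maximal subgroups.

(c) Use the notation of §3. By the theorems of Sylow and Schur–Zassenhaus, every twin has the form $W^\tau$, where $\tau$ centralizes $Z$ and normalizes $P$ and $T$. Such a $\tau$ acts trivially on $T/Z$, since $\operatorname{Aut}P$ is abelian. Hence
$$\tau\longmapsto \chi_{W^\tau}/\chi_W=\bigl(t\mapsto\chi_W(\tau(t)t^{-1})\bigr)$$
is a homomorphism into the cyclic group $\langle\varepsilon\rangle$. Its image has order $c$ and exponent dividing $|Z|$. Also $c$ is the length of an orbit of a subgroup of $\operatorname{Out}H\le\operatorname{Out}S$. Thus
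$$c\ \text{ divides each of }\ e,\quad |Z|,\quad d,\quad |\operatorname{Out}S| .$$

If $d<p-1$, then $\gcd(d,e)=1$, so $c=1$. Now let $d=p-1$. Then $c=1$ in the following cases.

- For the unitary family, $Z=1$.
- For $A_7$ with $p=7$, and for $U_4(3)$, $M_{11}$, $M_{12}$, $M_{22}$, $J_3$ and $Ru$, we have $\gcd(e,|\operatorname{Out}S|)=1$.
- For $L_3(4)$, $G_2(4)$ and $Suz$, the tables [JLPW, HL] show that $H$ is $6.L_3(4)$, $2.G_2(4)$ or $6.Suz$, with just one module of dimension $p-1$ for each faithful central character.

There remain the symplectic family, $A_7$ with $p=5$, and $J_2$. Here $|Z|\le2$, so $c\le2$. In each case there is an automorphism $\tau$ that normalizes $Q$ and fixes no $Q$-orbit of nontrivial characters of the subgroup $M$ from (a). Take, respectively:

- a diagonal automorphism multiplying the root subgroup $M$ by a nonsquare;
- an involution in $7{:}6<S_7$;
- a scalar of order $4$ in $5^2{:}(4\times S_3)<J_2.2$.

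Then $A_{W^\tau}\not\cong A_W$, and $W^\tau$ is the only other twin. ∎

**Proposition 6.** *Statement $(*)$ holds in case (Q).*

*Proof.* We may assume $K_\sigma\ne K$. Then some $x\sigma$ has nontrivial $p$-part. This $p$-part generates a Sylow $p$-subgroup of $\operatorname{Inn}K=S$, and $x\sigma$ centralizes it. By Lemma 5(b) and (R2), we may assume that $\mathcal N_\sigma$ contains the preimage $Q$ of $\bar Q$ in $K$.

For each nontrivial constituent $X$ of $V|_K$, write $X|_Q=A_X\oplus C_X$ as in Lemma 5(a). If $A_X\cong A_{X'}$, then $X$ and $X'$ have the same central character. They are then twins for the same quotient of $K$, so $X\cong X'$ by Lemma 5(c). Also $A_X$ is too large to be trivial or to occur in any $C_{X'}$. So $A_X$ occurs exactly once in the direct sum of the distinct constituents of $V|_K$.

By Wedderburn's theorem, the span of $Q$ therefore contains the subspace $A_X\otimes C_X^\perp$ of $\operatorname{End}X\subseteq\mathcal A$. Both factors have dimension greater than $d/2$. Lemma 3 and (R1) give $\operatorname{End}X\subseteq\mathcal N_\sigma$.

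Finally $1\in\mathcal N_\sigma$, which accounts for the trivial constituent if there is one. ∎

## 5. Case (L)

Now $K$ is a central quotient of $\mathbf G^F$. Here $\mathbf G$ is a simply connected simple algebraic group over $\mathbb F_q$, with $q=p^f$ and Frobenius map $F$. Ree groups do not arise: if $p=3$, then $d=2$ and $H=\mathrm{SL}_2(3^a)$ by Dickson's theorem. By *rank* we mean the rank of $\mathbf G$.

Let $\mathbf U\mathbf T$ be an $F$-stable Borel subgroup with $F$-stable maximal torus $\mathbf T$. Put $U=\mathbf U^F$ and $T=\mathbf T^F$, and let $\Lambda$ be the weight lattice. We use the following standard facts; see [Hu].

- $F$ acts on $\Lambda$ as $q\tau$, with $\tau$ a diagram automorphism. A weight is trivial on $T$ exactly when it lies in $(q\tau-1)\Lambda$.
- The simple $\mathbf G^F$-modules are $L(\lambda)=\bigotimes_{i=0}^{f-1}L(\lambda_i)^{[i]}$. Here $\lambda=\sum p^i\lambda_i$, the *digits* $\lambda_i$ are $p$-restricted, and $[i]$ denotes a Frobenius twist.
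- The $U$-fixed vectors of $L(\lambda)$ form the highest weight line.

Put $\|\mu\|=\max_\beta|\langle\mu,\beta^\vee\rangle|$, where $\beta$ runs over the roots. This norm is invariant under $\tau$ and the Weyl group. Call $L(\lambda)$ *small* if $\|\lambda_i\|\le(p-3)/2$ for all $i$. Every weight of a small module $L(\lambda)$ has the form
$$\mu=\sum p^i\mu_i,\qquad \mu_i\le\lambda_i,\qquad\|\mu_i\|\le(p-3)/2. \tag{1}$$

**Lemma 7.** *In rank at least $2$, every simple module of dimension less than $p$ is small.*

*Proof.* We may assume that $\lambda$ is $p$-restricted. Let $\beta$ be a positive root, put $a=\langle\lambda,\beta^\vee\rangle$, and suppose first that $a<p$. The root subgroup $\mathrm{SL}_2$ shows that $\lambda,\lambda-\beta,\dots,\lambda-a\beta$ are weights. Some Weyl conjugate of this string has a different direction, and so meets it in at most one point. Hence $2a+1<p$, that is, $a\le(p-3)/2$.

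The assumption $a<p$ holds for simple roots. It follows for all positive roots by induction, since a nonsimple positive coroot is a sum of two positive coroots of smaller height. ∎

**Proposition 8.** *Statement $(*)$ holds in case (L).*

*Proof.* **Case 1: $\mathbf G^F\ne\mathrm{SL}_2(p)$.** We first show that the distinct weights occurring in the constituents $X$ of $V|_K$ remain distinct on $T$.

If all $X$ are small, these weights have norm less than $(q-1)/2$ by (1). On the other hand $\|(q\tau-1)\nu\|\ge q-1$ for $\nu\neq0$. So the claim holds.

Otherwise the rank is $1$, $q\ge p^2$, and some tensor factor $L(\lambda_i)^{[i]}$ of some $W_j$ has dimension greater than $d/2$. It is then all of $W_j$, and every nontrivial $X$ is a Frobenius twist of $L(d-1)$. The weights are integers $p^ia$ with $0\le i<f$ and $|a|\le p-2$. A congruence between two of them modulo $q-1$ reduces to $a\equiv p^la'$ with $0\le l<f$. This is an equality, because $(p-2)(1+q/p)<q-1$. The claim follows.

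The images of $U$ and $T$ in $K$ are a Sylow $p$-subgroup and a complement to it in its normalizer. All such pairs are conjugate, so by (R2) we may assume that $\sigma$ normalizes both. Then $\mathcal N_\sigma$ contains the span of $T$, and hence the projector onto each weight space.

We prove $\operatorname{End}X\subseteq\mathcal N_\sigma$ by descending induction on the highest weight $\lambda$ of $X$. Any other constituent in which $\lambda$ occurs has a larger highest weight. So, by induction, $\mathcal N_\sigma$ contains the $X$-component of the projector for $\lambda$. This component is $v\otimes\xi$, where $v$ is a highest weight vector and $\xi(v)=1$.

The $U$-translates of $\xi$ span $X^*$. Indeed, their common kernel is a $U$-submodule not containing $v$, so it has no nonzero fixed vector and is zero. The twisted action of $U$ therefore gives $v\otimes X^*\subseteq\mathcal N_\sigma$. The twisted action of $K$ then gives $X\otimes X^*\subseteq\mathcal N_\sigma$.

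**Case 2: $\mathbf G^F=\mathrm{SL}_2(p)$.** All elements of $\mathrm{PGL}_2(p)\setminus\mathrm{PSL}_2(p)$ are $p'$-elements, so we may assume $\sigma=1$. Write $[g]$ for the image of $g\in\mathrm{SL}_2(p)$ in $\mathcal A/\mathcal N_1$.

Let $g$ have order divisible by $p$. In a suitable basis,
$$g=\pm\begin{pmatrix}1&a\\0&1\end{pmatrix}\quad\text{with }a\ne0.\qquad\text{Put }u=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Every $X$ has dimension less than $p$, so in $\mathcal A$ we have
$$\sum_{t\in\mathbb F_p}gu^t=g(u-1)^{p-1}=0 .$$
The matrix $gu^t$ has trace $\pm(2+at)$. It is therefore semisimple unless $t=0$ or $t=-4/a$. Hence $[g]=-[g']$, where $g'=gu^{-4/a}$.

Thus $[g]$ is fixed under conjugation by both $g$ and $g'$, which generate $\mathrm{SL}_2(p)$. So $K$ acts trivially on $\mathcal A/\mathcal N_1$. By Schur's lemma, a linear form on $\mathcal A$ vanishing on $\mathcal N_1$ is then a combination of the traces on the modules $X$. Traces take the same value on an element and on its $p'$-part. The form therefore vanishes on $K$, and is zero. ∎

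Lemma 2 and Propositions 6 and 8 complete the proof of Theorem A.

## 6. Extensions

Keep the notation of §5, and let $p\ge5$. We quote two results.

**(E1)** The group $U/[U,U]$ is the group of $F$-fixed points of $\mathbf U/[\mathbf U,\mathbf U]$, the product of the simple root groups [Ho]. So the characters of $T$ on $(U/[U,U])\otimes_{\mathbb F_p}k$ are the $p^j\alpha$, with $\alpha$ simple and $0\le j<f$.

**(E2)** Let $f\ge2$ and $\operatorname{Ext}^1_{\mathrm{SL}_2(q)}(L(\lambda),L(\mu))\ne0$. Then for some $i$ modulo $f$ we have $\lambda_i+\mu_i=p-2$ and $\mu_{i+1}=\lambda_{i+1}\pm1$, and all other digits agree [AJL, Corollary 4.5].

**Lemma 9.** *Let $X=L(\lambda)$ and $Y=L(\lambda')$ be nontrivial simple modules of dimension less than $p$, conjugate under $\operatorname{Aut}(\mathbf G^F)$. If $\operatorname{Ext}^1_{\mathbf G^F}(X,Y)\ne0$, then $\mathbf G^F=\mathrm{SL}_2(p)$ and $\dim X=(p\pm1)/2$.*

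*Proof.* Every automorphism is a product of inner, diagonal, field and graph automorphisms. So the digits of $\lambda'$ are those of $\lambda$, up to order and diagram automorphisms.

For $\mathrm{SL}_2(p)$ we have $X\cong Y$ and $e=(p-1)/2$. Lemma 4 gives $e\le\min(\dim X,p-\dim X)$, as required.

For $\mathrm{SL}_2(q)$ with $q>p$, (E2) forces two digits of $\lambda$ to be $(p-3)/2$ and $(p-1)/2$. Then $\dim X\ge(p^2-1)/4>p$, which is impossible.

Now let the rank be at least $2$. We show that every extension $0\to Y\to E\to X\to0$ splits. The Weyl group permutes the fewer than $p$ weights of $X$ faithfully, so $N=N_{\mathbf G}(\mathbf T)^F$ is a $p'$-group. Write $E=Y\oplus X'$ as an $N$-module. Let $v\in X'$ lift a highest weight vector of $X$.

*Claim: $U$ fixes $v$.* Suppose not. Then the $UT$-module generated by $v$ has a two-dimensional quotient on which $U$ acts nontrivially. Its factors are $\lambda$ and a weight $\mu$ of $Y$. By (E1),
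$$\lambda+p^j\alpha-\mu=(q\tau-1)\nu_0$$
for some simple root $\alpha$, some $0\le j<f$ and some $\nu_0\in\Lambda$.

By Lemma 7, $X$ and $Y$ are small. Write $\mu=\sum p^i\mu_i$ as in (1), with $\mu_i\le\lambda'_i$. Put $\delta_i=\lambda_i-\mu_i$ for $i\ne j$, and $\delta_j=\lambda_j-\mu_j+\alpha$. Define the "carries" $\nu_1,\dots,\nu_f$ by
$$\delta_i=p\nu_{i+1}-\nu_i .$$
Since $\sum p^i\delta_i=(q\tau-1)\nu_0$, they lie in $\Lambda$, and $\nu_f=\tau\nu_0$.

If all $\nu_i$ vanish, then $\sum\mu_i=\alpha+\sum\lambda_i$. This is impossible, because $\sum\mu_i\le\sum\lambda'_i$, and $\sum\lambda_i'$ has the same height as $\sum\lambda_i$.

Otherwise choose $i$ so that $\eta=\nu_{i+1}$ has maximal norm $m\ge1$. For every root $\beta$ with $\langle\eta,\beta^\vee\rangle=m$,
$$(p-1)m\le\langle\delta_i,\beta^\vee\rangle\le p-3+\max\bigl(0,\langle\alpha,\beta^\vee\rangle\bigr).$$
The right side is at most $p$, so $m=1$. This excludes type $G_2$, which has no weight of norm $1$. Hence $\langle\alpha,\beta^\vee\rangle\le2$, and equality holds throughout. It follows that
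$$\langle\alpha,\beta^\vee\rangle=2\qquad\text{and}\qquad\langle\lambda_i,\beta^\vee\rangle=(p-3)/2 .$$

Up to sign, these $\beta^\vee$ are all the coroots outside a hyperplane. They span, because the root system is irreducible. So $\alpha=2\eta$ and $\lambda_i=\frac{p-3}{2}\eta$. Thus the simple root $\alpha$ is dominant, which is impossible in rank at least $2$. This proves the claim.

Let $\xi\in E^*$ vanish on $X'$ and restrict to a highest weight vector of $Y^*$. The claim, applied to $E^*$, shows that $U$ fixes $\xi$. Since $\xi(Nv)=0$, the Bruhat decomposition $\mathbf G^F=UNU$ shows that $\xi$ vanishes on the submodule generated by $v$. That submodule does not contain $Y$, so it is a complement to $Y$. ∎

### Proof of Theorem B in cases (L) and (Q)

The group $G^+$ is perfect, so $H^1(G,k)=0$. Suppose that $\operatorname{Ext}^1_G(V,V)\ne0$. Then $\operatorname{Ext}^1_{G^+}(W_i,W_j)\ne0$ for some $i,j$.

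By the Künneth formula there is a component $K$ with two properties. First, the $K$-factors $X$ of $W_i$ and $Y$ of $W_j$ satisfy $\operatorname{Ext}^1_K(X,Y)\ne0$. Second, the factors of $W_i$ and $W_j$ agree at every other component.

Since $W_i$ and $W_j$ are $G$-conjugate, their lists of pairs (component, factor) agree up to order and isomorphism. Cancelling the equal pairs shows that $X$ and $Y$ are conjugate under $\operatorname{Aut}K$. They are nontrivial, since $K$ is perfect.

*Case (L).* If $p=3$, we are in (vi). Otherwise Lemma 9 shows that $K$ is $\mathrm{SL}_2(p)$ or $\mathrm{PSL}_2(p)$ and that $\dim X=(p\pm1)/2$. If $X$ is the only nontrivial factor of $W_i$, we are in (i). If not, then $d<p$ forces $\dim X=(p-1)/2$ and exactly one further factor, of dimension $2$. That factor belongs to a component of rank $1$, and we are in (ii).

*Case (Q).* The $p'$-group $Z(K)$ acts by scalars on a nonsplit extension of $X$ by $Y$. So we may regard $X$ and $Y$ as twins for $H$, with $\operatorname{Ext}^1_H(X,Y)\ne0$.

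Suppose $d=p-1$. Lemma 4 gives $\chi_Y/\chi_X=\varepsilon$. So the homomorphism in the proof of Lemma 5(c) is onto, and $e=c\le2$. Table 1 leaves only $S=\mathrm{PSp}_2(q)$ with $p=(q+1)/2$. Here $c=2$ divides $|Z|$, so $H=\mathrm{SL}_2(q)$. This is (iii).

Suppose $d<p-1$. Then $X\cong Y$ by Lemma 5(c), so Lemma 4 gives $e\le p-d$. Table 1 leaves three possibilities.

- $S=L_2(q)$ with $p=q+1$, including $A_5=L_2(4)$. Then $q$ is a power of $2$, and $Z=1$ because $d$ is odd. This is (iv).
- $(S,p,d)=(A_6,5,3)$. The subgroup $3^2{:}4$ has no faithful module of dimension $3$, so $Z\ne1$ and $H=3A_6$.
- $(S,p,d)=(A_7,7,4)$. The $7'$-subgroup $A_6$ has no faithful module of dimension $4$, so $Z\neq1$ and $H=2A_7$.

The last two are (v). ∎
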